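\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hol}{\mathrm{Hol}(\overline{\mathbb{D}})}
\newcommand{\Aut}{\mathrm{Aut}(\mathbb{D})}

\begin{document}

\title[An elementary proof of the Jordan decomposition]{An elementary proof of the Jordan decomposition for push-forward Hermitian holomorphic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2025, B. Hou and C. Jiang answered Kaplansky's second test problem for the eigenvector bundles $E_{f(S_\beta)}$, where $f$ is analytic on the closed unit disk and $S_\beta$ is the backward shift on a weighted Hardy space of polynomial growth. Their main theorem says that $E_{f(S_\beta)}$ is similar to a direct sum of $m$ copies of an indecomposable bundle $E_{h(S_\beta)}$, with $m$ unique and $h$ unique up to an automorphism of the disk. In this paper, we give a short proof of the full theorem from elementary function theory and Hilbert space theory. It uses no K-theory, and it does not assume Thomson's commutant theorem. The latter is proved along the way from one determinant and the Schwarz lemma, without analytic continuation of local inverses.
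\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The second of the test problems posed by I. Kaplansky \cite{Kap} in 1954 asks whether two objects $A$ and $B$ must be equivalent when $A\oplus A$ and $B\oplus B$ are. The answer is affirmative in any class whose members split uniquely into finitely many indecomposable pieces, as matrices split into Jordan blocks. B. Hou and C. Jiang \cite{HJ25} found such a splitting for a class of eigenvector bundles in the sense of M. Cowen and R. Douglas \cite{CD}. These are the bundles of the operators $f(S_\beta)$, where $S_\beta$ is the backward shift on a weighted Hardy space of polynomial growth and $f$ is analytic on the closed disk.

Their theorem has several predecessors. Douglas \cite{Dou} asked whether multiplication by a Blaschke product of order $m$ on the Bergman space is similar to $m$ copies of the Bergman shift. C. Jiang and Y. Li \cite{JL} and, independently, K. Guo and H. Huang \cite{GH} showed that it is. E. Gallardo-Guti\'errez and J. Partington \cite{GP} treated all power weights, and Hou and Jiang \cite{HJ22} treated weights of polynomial growth; see also the recent preprint \cite{JY}. In 2010, C. Jiang and D. Zheng \cite{JZ} obtained the similarity classification of multiplication operators with symbols analytic on the closed disk, on weighted Bergman spaces.

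The proof in \cite{HJ25} has three parts. The first constructs a Riesz basis by means of Gram matrices, an induction on the growth exponent and a comparison theorem for weights. The second is the commutant theorem of J. Thomson \cite{Th}, later extended by C. Cowen \cite{Co}; the reader of \cite{HJ25} is referred to Thomson's proof, to be repeated with a different kernel. The third derives uniqueness from the K-theoretic criterion of \cite{CFJ}. In this paper, we give a direct argument for each part.

The main simplification is in the second part. As in \cite{Th,Co}, we start from the fact that an operator commuting with $M_f$ sends a generic point evaluation to a combination of evaluations on the same fibre of $f$. The idea of obtaining a Blaschke product by multiplying over points of a fibre is also classical; see \cite{Th,Co,Co12}. In the classical approach, one continues local inverses through the disk and then studies their product near the circle. Here the product is a quotient of two determinants that are analytic on the whole disk from the start. The Schwarz lemma bounds it by a Blaschke product, and exchanging two points turns the bound into an equality. This exchange is familiar from proofs of the symmetry of Green's function, but we have not seen it applied to commutants.

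For the first part we claim no new idea. We apply the Cauchy estimates and the block decomposition that P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr\'iguez-Piazza \cite{LLQR} used for composition operators to the intertwining operator that appears in \cite{GP}. Since that operator is unitary on $H^2$, one estimate controls both it and its inverse. In the third part, K-theory is replaced by the observation that a similarity preserves the centre of the commutant. What remains is a matrix version of the weighted composition argument given in \cite{HJ25} for a single summand.

Section 2 fixes the setting, translates bundles into multiplication operators and states the theorem. Section 3 contains the proof. Section 4 recovers the similarity classification and the answer to Kaplansky's problem.

\section{The setting and the main theorem}

\subsection{Weighted Hardy spaces}

Let $\D$ be the open unit disk, $\T$ its boundary, $\Aut$ its automorphism group, and $\Hol$ the set of functions analytic near $\overline{\D}$. Given positive numbers $\beta_k$ with $\beta_0=1$, let $H^2_\beta$ be the Hilbert space of power series $u=\sum_{k\ge0}\widehat u(k)z^k$ with
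\[
\|u\|^2=\sum_{k\geq0}|\widehat u(k)|^2\beta_k^2<\infty .
\]
Its backward shift is $S_\beta u=(u-u(0))/z$. We assume throughout that $H^2_\beta$ is of \emph{polynomial growth}, that is,
\[
\sup_{k\geq1}\,(k+1)\Big|\frac{\beta_k}{\beta_{k-1}}-1\Big|<\infty .
\]

We shall work mostly in the space
\[
H=H^2_\gamma,\qquad \gamma_k=1/\beta_k .
\]
There is $s>0$ such that $|\log(\gamma_k/\gamma_{k-1})|\le s/(k+1)\le s\log\frac{k+1}{k}$ for all $k\ge1$. Summing gives
\begin{equation}\label{weight}
\frac{\gamma_k}{\gamma_n}\le\left(\frac{\max(k,n)+1}{\min(k,n)+1}\right)^{s}\qquad(k,n\ge0).
\end{equation}
Hence the elements of $H$ are analytic on $\D$, and the evaluations $\delta_a(u)=u(a)$, $a\in\D$, are bounded. They are linearly independent, because $H$ contains the polynomials.

A \emph{multiplication operator} will mean a bounded operator on $H$ of the form $M_\phi u=\phi u$. By \eqref{weight}, the operators $M_z^j$ and $S_\gamma^j$ have norm at most $(j+1)^s$. So $M_z$ has spectral radius at most $1$, and $M_f=\sum_j\widehat f(j)M_z^j$ is bounded for every $f\in\Hol$.

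\begin{lemma}\label{functional}
Suppose that $q\in\Hol$ has no zeros on $\T$, and that its zeros $w_1,\dots,w_n$ in $\D$ are simple. Then every linear functional on $H$ that vanishes on $qH$ is a linear combination of $\delta_{w_1},\dots,\delta_{w_n}$.
\end{lemma}

\begin{proof}
For $a\in\D$ and $u\in H$ we have $(u-u(a))/(z-a)=\sum_{j\ge0}a^jS_\gamma^{j+1}u\in H$. So a function in $H$ that vanishes at all the $w_i$ lies in $pH$, where $p=\prod_i(z-w_i)$. Since $p/q\in\Hol$, it lies in $qH$. The functional therefore vanishes on $\bigcap_i\ker\delta_{w_i}$.
\end{proof}

\subsection{Vector bundles and multiplication operators}

Let $f\in\Hol$, and let $\Omega$ be a nonempty domain in $f(\D)\setminus f(\T)$. Such a domain exists exactly when $f$ is nonconstant. The Hermitian holomorphic vector bundle $E_{f(S_\beta)}$ over $\Omega$ has the fibres
\[
\ker\big(f(S_\beta)-\omega\big)\subseteq H^2_\beta,\qquad\omega\in\Omega .
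\]
Direct sums are formed fibrewise. Two bundles over $\Omega$ are \emph{similar}, written $\sim$, if a bounded invertible operator between the ambient Hilbert spaces maps each fibre of the first onto the corresponding fibre of the second. A bundle is \emph{indecomposable} if $0$ and $I$ are the only bounded idempotents that leave every fibre invariant.

We also write $\sim$ for similarity of operators. The commutant of an operator $T$ is denoted by $\{T\}'$, and the direct sum of $m$ copies of $T$ by $T^{(m)}$.

\begin{lemma}\label{dictionary}
Let $f,g\in\Hol$ be nonconstant.
\begin{enumerate}
\item Over any domain on which both bundles are defined, $\bigoplus_1^mE_{f(S_\beta)}\sim\bigoplus_1^nE_{g(S_\beta)}$ if and only if $M_f^{(m)}\sim M_g^{(n)}$.
\item $E_{f(S_\beta)}$ is indecomposable if and only if $\{M_f\}'$ contains no idempotents other than $0$ and $I$.
\end{enumerate}
\end{lemma}

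\begin{proof}
The bilinear pairing $\sum_k\widehat u(k)\widehat v(k)$ identifies each of $H$ and $H^2_\beta$ with the dual of the other. Under it $S_\beta$ is the transpose of $M_z$, so $f(S_\beta)$ is the transpose of $M_f$. Thus $\delta_a$ belongs to the fibre over $f(a)$. The points $a\in\D$ with $f(a)\in\Omega$ form a nonempty open set, so the fibres have dense span by the identity theorem.

It follows that a bounded operator $Y$ maps the fibres of $\bigoplus_1^mE_{f(S_\beta)}$ into the corresponding fibres of $\bigoplus_1^nE_{g(S_\beta)}$ if and only if $Yf(S_\beta)^{(m)}=g(S_\beta)^{(n)}Y$. Apply this to an invertible operator and its inverse for (1), and to an idempotent for (2). Then take transposes.
\end{proof}

In particular, neither property depends on $\Omega$, and we omit $\Omega$ from the notation.

\subsection{Main result}

\begin{maintheorem}[Jordan decomposition, \cite{HJ25}]
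Let $H^2_\beta$ be of polynomial growth, and let $f\in\Hol$ be nonconstant. There are a positive integer $m$ and a function $h\in\Hol$ such that $E_{h(S_\beta)}$ is indecomposable and
\[
E_{f(S_\beta)}\sim\bigoplus_1^mE_{h(S_\beta)} .
\]
If also $E_{f(S_\beta)}\sim\bigoplus_1^nE_{g(S_\beta)}$, where $g\in\Hol$ and $E_{g(S_\beta)}$ is indecomposable, then $n=m$ and $g=h\circ\varphi$ for some $\varphi\in\Aut$.
\end{maintheorem}

\section{Proof of the main theorem}

Subsection \ref{split} shows that a Blaschke product inside the symbol splits the operator. Subsection \ref{comm} shows that, in the absence of such a factor, the commutant consists of multiplication operators. Subsection \ref{final} deduces the theorem.

\subsection{Splitting by a Blaschke product}\label{split}

For a matrix $A=[a_{kn}]_{k,n\ge0}$, put $A^\gamma=[\gamma_ka_{kn}/\gamma_n]$. The next lemma follows the method of \cite[Section 3]{LLQR}.

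\begin{lemma}\label{band}
Let $A$ be bounded on $\ell^2$. Suppose that there are $C>0$, $0<\theta<1$ and an integer $L\ge2$ such that
\begin{equation}\label{decay}
|a_{kn}|\le C\theta^{\max(k,n)}\qquad\text{whenever } k\ge Ln \text{ or } n\ge Lk .
\end{equation}
Then $A^\gamma$ is bounded on $\ell^2$.
\end{lemma}

\begin{proof}
Cut $A^\gamma$ into blocks $I_p\times I_q$, where $I_p=\{n:L^p\le n+1<L^{p+1}\}$ for $p\geq0$. If $|p-q|\le1$, then by \eqref{weight} the block has norm at most
\[
\Big(\max_{k\in I_p}\gamma_k\Big)\,\|A\|\,\Big(\max_{n\in I_q}\gamma_n^{-1}\Big)\le L^{2s}\|A\| .
\]
So each of the three central block diagonals is bounded. In all other blocks \eqref{decay} applies, and the entries of $A^\gamma$ have modulus at most $C(N+1)^s\theta^N$, where $N=\max(k,n)$. These entries are square summable, so they form a Hilbert--Schmidt operator.
\end{proof}

\begin{proposition}\label{blaschke}
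If $h\in\Hol$ and $B$ is a Blaschke product of order $m\geq1$, then $M_{h\circ B}\sim M_h^{(m)}$.
\end{proposition}

\begin{proof}
In the classical Hardy space $H^2$, the subspace $H^2\ominus BH^2$ has dimension $m$ and consists of rational functions with no poles in $\overline\D$. Let $e_1,\dots,e_m$ be an orthonormal basis of it. Since $\bigcap_nB^nH^2=\{0\}$, the functions $e_jB^n$ form an orthonormal basis of $H^2$. Let $A_j$ be the matrix whose $(k,n)$ entry is the $k$-th Taylor coefficient of $e_jB^n$. Then the row $[A_1\ \cdots\ A_m]$ is unitary:
\begin{equation}\label{unitary}
A_j^*A_j=I,\qquad A_i^*A_j=0\quad(i\ne j),\qquad\sum_jA_jA_j^*=I .
\end{equation}

Choose $r>1$ such that $B$ and all the $e_j$ are analytic on $|z|\le r$. Put $Q=\max_{|z|=r}|B|>1$ and $q=\max_{|z|=1/r}|B|<1$. By the Cauchy estimates on these two circles, the entries of each $A_j$ satisfy
\[
|a_{kn}|\le Cr^{-k}Q^n\qquad\text{and}\qquad|a_{kn}|\le Cr^kq^n .
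\]
Take $L\geq2$ so large that $\theta=\max(Q^{1/L}/r,\ r^{1/L}q)<1$. The first estimate gives \eqref{decay} for $k\ge Ln$, and the second gives it for $n\ge Lk$. Condition \eqref{decay} is unchanged by taking adjoints. So both $A_j^\gamma$ and $(A_j^*)^\gamma$ are bounded, by Lemma \ref{band}.

The intermediate weights cancel when two such matrices are multiplied. Hence \eqref{unitary} shows that the row $[A_1^\gamma\ \cdots\ A_m^\gamma]$ is invertible, its inverse being the column of the $(A_j^*)^\gamma$. In the orthonormal basis $\{z^n/\gamma_n\}$ of $H$, this row defines an invertible operator $W:\bigoplus_1^mH\to H$ that sends $z^n$ in the $j$-th summand to $e_jB^n$. Thus
\[
W(u_1,\dots,u_m)=\sum_je_j\cdot(u_j\circ B),
\]
first for polynomials, and then for all $u_j\in H$ by continuity of evaluations. It follows that $WM_h^{(m)}=M_{h\circ B}W$.
\end{proof}

\subsection{Finding a Blaschke product from the commutant}\label{comm}

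The following is the part of Thomson's theorem that we need.

\begin{proposition}\label{key}
Let $f\in\Hol$ be nonconstant. Then either every operator in $\{M_f\}'$ is a multiplication operator, or $f=h\circ B$ for some $h\in\Hol$ and some finite Blaschke product $B$ of order at least $2$.
\end{proposition}

\begin{proof}
For $z\in\D$, put $F(z)=\{w\in\D:f(w)=f(z)\}$. These sets have bounded cardinality, since finitely many disks on which $f$ has bounded valence cover $\overline\D$. Let $G$ be the set of $z\in\D$ such that $f(z)$ is neither in $f(\T)$ nor a critical value of $f|_{\overline\D}$. The excluded values form a compact set of area zero, and $f$ is an open map. So $G$ is open and dense in $\D$.

\smallskip
\noindent\textbf{Step 1. The points seen by the commutant.}
For $z\in G$, define
\[
V_z=\{\delta_zX:X\in\{M_f\}'\},\qquad R(z)=\{w\in F(z):\delta_w\in V_z\},
\]
where $\delta_zX$ is the functional $u\mapsto(Xu)(z)$. This functional vanishes on $(f-f(z))H$, so $\delta_zX=\sum_{w\in F(z)}c_w\delta_w$ by Lemma \ref{functional}. Replace $X$ by $XM_p$, where $p$ is a polynomial equal to $1$ at one point of $F(z)$ and to $0$ at the others. This shows that each term $c_w\delta_w$ lies in $V_z$. Therefore
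\begin{equation}\label{basis}
\{\delta_w:w\in R(z)\}\text{ is a basis of }V_z .
\end{equation}
Clearly $z\in R(z)$. If $w\in R(z)$, then $w\in G$ and $V_w\subseteq V_z$, because $\{M_f\}'$ is an algebra. Hence $R(w)\subseteq R(z)$.

Let $d$ be the largest cardinality of the sets $R(z)$, attained at $z_0\in G$. If $d=1$, then \eqref{basis} gives $(Xu)(z)=(X1)(z)\,u(z)$ for all $X\in\{M_f\}'$, $u\in H$ and $z\in G$. So every such $X$ is a multiplication operator. It remains to factor $f$ through a Blaschke product of order $d$.

\smallskip
\noindent\textbf{Step 2. Products over $R(z)$ are determinants.}
Choose $X_1,\dots,X_d\in\{M_f\}'$ such that the functionals $\delta_{z_0}X_i$ are the evaluations at the points of $R(z_0)$. Let $p_j$ be the monomial of degree $j-1$. For $u\in\Hol$, define an analytic function on $\D$ by
\[
\Delta_u=\det\big[X_i(up_j)\big]_{i,j=1}^d .
\]
Then $\Delta_1(z_0)$ is a nonzero Vandermonde determinant, so $\Delta_1$ has at most countably many zeros. Let $G_0$ be the set of $z\in G$ such that $\Delta_1$ has no zero in $F(z)$. It is obtained from $G$ by removing a countable set, so it is dense in $\D$.

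Let $z\in G_0$. Since $\Delta_1(z)\ne0$, the functionals $\delta_zX_i$ are independent. So $R(z)$ has exactly $d$ points $w_1,\dots,w_d$. Each $w_k$ also lies in $G_0$, so the inclusion $R(w_k)\subseteq R(z)$ is an equality:
\begin{equation}\label{classes}
R(w)=R(z)\qquad(z\in G_0,\ w\in R(z)).
\end{equation}
Write $\delta_zX_i=\sum_kc_{ik}\delta_{w_k}$. The matrix defining $\Delta_u(z)$ is then the product $[c_{ik}]\cdot\mathrm{diag}(u(w_k))\cdot[w_k^{j-1}]$. Hence
\begin{equation}\label{norm}
\frac{\Delta_u(z)}{\Delta_1(z)}=\prod_{w\in R(z)}u(w)\qquad(z\in G_0).
\end{equation}

\smallskip
\noindent\textbf{Step 3. The Schwarz lemma and symmetry.}
Let $\varphi_a(z)=(a-z)/(1-\overline az)$, and note that $|\varphi_a(w)|=|\varphi_w(a)|$ for $a,w\in\D$. For $a\in G_0$, put
\[
B_a=\prod_{w\in R(a)}\varphi_w,\qquad N_a=\frac{\Delta_{\varphi_a}}{\Delta_1}.
\]
Thus $B_a$ is a Blaschke product of order $d$, and $N_a$ is meromorphic on $\D$. By \eqref{norm},
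\[
|N_a(z)|=|B_z(a)|<1\qquad(z\in G_0).
\]
Since $G_0$ is dense, $N_a$ has no poles and $|N_a|\le1$ on $\D$. If $z\in R(a)$, then $a\in R(z)$ by \eqref{classes}, and so $N_a(z)=0$. The Schwarz lemma, applied once at each point of $R(a)$, gives $|N_a|\le|B_a|$. In other words,
\[
|B_z(a)|\le|B_a(z)|\qquad\text{for all }a,z\in G_0 .
\]
Exchanging $a$ and $z$ shows that equality holds. Thus $|N_a|=|B_a|$ on $G_0$, and hence on $\D$. So $N_a$ is a unimodular constant times $B_a$.

\smallskip
\noindent\textbf{Step 4. The factorization.}
Fix $a\in G_0$ and put $B=B_a$. Let $z\in G_0$. By \eqref{classes} and \eqref{norm}, $N_a$ is constant on $R(z)$, and therefore so is $B$. Since $B$ has order $d$, the $d$ points of $R(z)$ are all the solutions of $B(w)=B(z)$, and each is simple.

Choose $r>1$ such that $f$ and $B$ are analytic on $|w|\le r$, and set
\[
h(\lambda)=\frac1{2\pi i\,d}\int_{|w|=r}\frac{f(w)B'(w)}{B(w)-\lambda}\,dw .
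\]
Since $|B|>1$ on the contour, $h\in\Hol$. For $z\in G_0$, the residue theorem gives
\[
h(B(z))=\frac1d\sum_{w\in R(z)}f(w)=f(z).
\]
By density, $f=h\circ B$.
\end{proof}

Call a nonconstant $h\in\Hol$ \emph{primitive} if it cannot be written as $g\circ B$ with $g\in\Hol$ and $B$ a finite Blaschke product of order at least $2$.

\begin{corollary}\label{primitive}
For a nonconstant $h\in\Hol$, the following are equivalent.
\begin{enumerate}
\item $E_{h(S_\beta)}$ is indecomposable.
\item $h$ is primitive.
\item $\{M_h\}'$ consists of multiplication operators.
\end{enumerate}
\end{corollary}

\begin{proof}
We use Lemma \ref{dictionary}(2). If $h$ is not primitive, then $M_h$ is similar to a nontrivial direct sum by Proposition \ref{blaschke}. So (1) implies (2). Proposition \ref{key} shows that (2) implies (3). Finally, (3) implies (1), because an analytic function on $\D$ equal to its square is $0$ or $1$.
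\end{proof}

\subsection{Uniqueness and the end of the proof}\label{final}

\begin{proposition}\label{unique}
Let $h$ and $g$ be primitive. If $M_h^{(m)}\sim M_g^{(n)}$, then $m=n$ and $g=h\circ\varphi$ for some $\varphi\in\Aut$.
\end{proposition}

\begin{proof}
Let $X$ be invertible with $XM_h^{(m)}=M_g^{(n)}X$. By Corollary \ref{primitive}, the commutants of $M_h^{(m)}$ and $M_g^{(n)}$ are the algebras of all $m\times m$ and all $n\times n$ matrices of multiplication operators. Their centres consist of the operators $M_\phi^{(m)}$ and $M_\phi^{(n)}$, respectively. Conjugation by $X$ maps the first centre onto the second. So there are analytic functions $\varphi$ and $\psi$ on $\D$ with
\[
XM_z^{(m)}X^{-1}=M_\varphi^{(n)},\qquad X^{-1}M_z^{(n)}X=M_\psi^{(m)} .
\]
The function $\varphi$ is nonconstant, since $M_z$ is not a scalar. Its values are eigenvalues of the transpose of $M_\varphi$, whose spectral radius equals that of $M_z$. Thus $|\varphi|\le1$, and so $\varphi(\D)\subseteq\D$. Likewise $\psi(\D)\subseteq\D$.

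Let $P$ be the $n\times m$ matrix of functions whose columns are the images under $X$ of the constant coordinate vectors. Define the $m\times n$ matrix $Q$ from $X^{-1}$ in the same way. Then
\[
Xu=P\cdot(u\circ\varphi),\qquad X^{-1}v=Q\cdot(v\circ\psi),
\]
first for vectors of polynomials, and then in general by continuity of evaluations. Hence
\[
v(z)=P(z)\,Q(\varphi(z))\,v\big(\psi(\varphi(z))\big)\qquad\Big(z\in\D,\ v\in\bigoplus_1^nH\Big).
\]
Taking $v$ constant gives $P(z)Q(\varphi(z))=I_n$, so $n\le m$ and $P(z)\ne0$. Taking $v=(z,0,\dots,0)$ then gives $\psi\circ\varphi=\mathrm{id}$. By symmetry, $m\le n$ and $\varphi\circ\psi=\mathrm{id}$. Thus $m=n$ and $\varphi\in\Aut$. Finally, applying $XM_h^{(m)}=M_g^{(n)}X$ to constant vectors gives $(h\circ\varphi)P=gP$. So $g=h\circ\varphi$.
\end{proof}

\begin{proof}[\textbf{Proof of the Main Theorem}]
Consider the factorizations $f=h\circ B$ with $h\in\Hol$ and $B$ a finite Blaschke product. There is at least one, with $B(z)=z$. In each of them, the order of $B$ is the number of zeros of $B-B(0)$ in $\D$, counted with multiplicity. This is at most the corresponding number for $f-f(0)$, which is finite. Choose a factorization in which $B$ has the largest order $m$.

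A composition of finite Blaschke products is a finite Blaschke product, and the orders multiply. So $h$ is primitive, and $E_{h(S_\beta)}$ is indecomposable by Corollary \ref{primitive}. Since $h(\D)=f(\D)$ and $h(\T)=f(\T)$, the two bundles are defined over the same domains. Proposition \ref{blaschke} gives $M_f\sim M_h^{(m)}$, and Lemma \ref{dictionary} gives $E_{f(S_\beta)}\sim\bigoplus_1^mE_{h(S_\beta)}$.

Now suppose that $E_{f(S_\beta)}\sim\bigoplus_1^nE_{g(S_\beta)}$ with $E_{g(S_\beta)}$ indecomposable. Then $g$ is primitive by Corollary \ref{primitive}, and $M_g^{(n)}\sim M_f\sim M_h^{(m)}$ by Lemma \ref{dictionary}. Proposition \ref{unique} gives $n=m$ and $g=h\circ\varphi$ with $\varphi\in\Aut$.
\end{proof}

\section{Applications and remarks}

Theorems A and B of \cite{HJ25}, the similarity classification and the answer to Kaplansky's second test problem, follow together.

\begin{corollary}
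Let $H^2_\beta$ be of polynomial growth, let $f_1,f_2\in\Hol$ be nonconstant, and let $k\ge1$. The following are equivalent.
\begin{enumerate}
\item $\bigoplus_1^kE_{f_1(S_\beta)}\sim\bigoplus_1^kE_{f_2(S_\beta)}$.
\item $E_{f_1(S_\beta)}\sim E_{f_2(S_\beta)}$.
\item $f_1=h\circ B_1$ and $f_2=h\circ B_2$, where $h\in\Hol$, the bundle $E_{h(S_\beta)}$ is indecomposable, and $B_1,B_2$ are finite Blaschke products of the same order.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{blaschke} and Lemma \ref{dictionary} show that (3) implies (2), and (2) clearly implies (1). Assume (1). As in the proof of the Main Theorem, write $f_i=h_i\circ C_i$ with $h_i$ primitive and $C_i$ a Blaschke product of order $m_i$. Then $M_{h_1}^{(km_1)}\sim M_{h_2}^{(km_2)}$. By Proposition \ref{unique}, $m_1=m_2$ and $h_2=h_1\circ\varphi$ with $\varphi\in\Aut$. Take $h=h_1$, $B_1=C_1$ and $B_2=\varphi\circ C_2$.
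\end{proof}

\begin{remark}
The proof of Proposition \ref{key} also yields the usual form of Thomson's theorem, $\{M_f\}'=\{M_B\}'$. Indeed, $B$ is constant on $R(z)$ for $z\in G_0$. So \eqref{basis} gives $\delta_zXM_B=B(z)\delta_zX=\delta_zM_BX$ for every $X\in\{M_f\}'$, and $X$ commutes with $M_B$. The reverse inclusion follows from $M_f=h(M_B)$.
\end{remark}

\begin{remark}
Lemma \ref{band} is the only place where polynomial growth is essential. The other estimates use only that $M_z$ and $S_\gamma$ have spectral radius at most $1$, which holds whenever $\beta_k/\beta_{k-1}\to1$. An example in \cite[Section 4]{HJ25} shows that this weaker condition does not suffice for Proposition \ref{blaschke}, even when $m=1$.
\end{remark}

\end{document}
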